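\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Automorphisms of $X_{ns}(p)$ by reduction modulo 7]
{The automorphisms of the non-split Cartan modular curves
by reduction modulo 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G35, 11G18, 14H37}
\keywords{modular curves, automorphisms, supersingular points}

\begin{abstract}
We give a short proof that, for every prime $p\geq 37$, the modular
involution is the only nontrivial automorphism of the non-split Cartan
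modular curve $X_{ns}(p)$. We show that this is already true in
characteristic $7$, by counting the zeros and poles of one differential
and applying the Weil bound to one quotient curve. The proof uses no
endomorphisms of Jacobians, no Hecke operators and no gonality estimates.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a modular curve is called \textit{modular} if it comes
from an automorphism of the upper half plane, and \textit{exceptional}
otherwise. Exceptional automorphisms are expected to occur only in small
genus. For the curves $X_0(N)$ of genus at least $2$, they exist only when
$N=37,63,108$ (\cite{KM}, \cite{Elkies}, \cite{Harrison}).

Let $p$ be an odd prime and let $X_{ns}(p)$ be the modular curve attached
to a non-split Cartan subgroup $C$ of $\mathrm{GL}_2(\F_p)$. The normalizer
of $C$ provides a modular involution $w$ of this curve. For $p=11$ there
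are also exceptional automorphisms (\cite{DFGS}). Dose proved in
\cite{Dose} that every automorphism preserves the cusps if $p\geq 37$ (the
journal version has $p\geq 29$), and that
$\Aut(X_{ns}(p))=\langle w\rangle$ if $p\equiv 1 \bmod 12$ and $p\neq 13$.
The last equality was then obtained by Gonz\'alez for $13\leq p\leq 31$,
with the help of a computer (\cite{Gonz}), and by Dose, Lido and Mercuri for
all $p\geq 13$ (\cite{DLM}; see \cite{DLM2} for general modular curves).

The proofs in \cite{Dose} and \cite{DLM} follow the method of Kenku and
Momose. They first bound the field of definition of an automorphism, using
Chen's isogeny, Ribet's theorems on endomorphisms of abelian varieties and
an estimate for the CM part of the Jacobian. The Eichler--Shimura relation
then gives a commutation rule with the Hecke operators. This is combined
with a bound on functions of small degree and with a study of Hecke images
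of cusps and CM points. Finally, the automorphism is lifted to the upper
half plane and a normalizer in $\mathrm{SL}_2(\mathbb R)$ is computed.

Here we use none of these steps, and we prove the following

\begin{namedtheorem}[Theorem \ref{aut}]
Let $p\geq 37$ be a prime. The automorphism group of $X_{ns}(p)$ is
$\{1,w\}$, both over $\overline{\F}_7$ and over $\mathbb C$. In particular,
every automorphism preserves the cusps.
\end{namedtheorem}

This contains both parts of Dose's theorem, since the first prime
congruent to $1$ modulo $12$ after $13$ is $37$. Remark \ref{small} adds the
primes $29$ and $31$ of the journal version. Over $\mathbb C$ the statement
is known by \cite{DLM}, and our contribution is the proof.

The starting point is that nearly all the $\F_{49}$-rational points of
$X_{ns}(p)$ are supersingular (Section \ref{secCurve}). Hence an
automorphism $u$ defined over $\F_{49}$ nearly preserves the divisor of the
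Hasse invariant, which we view as a cubic differential $\omega$. The
logarithmic derivative of $u^*\omega/\omega$ then has too many zeros and
too few poles to be non-zero, and this forces $u\in\{1,w\}$ (Section
\ref{secRat}). If there were further automorphisms over $\overline{\F}_7$,
the quotient by the full automorphism group would violate the Weil bound
(Section \ref{secMain}).

Several of these ingredients have a history. Supersingular points were used
as a supply of rational points by Ogg in \cite{Ogg}, and in \cite{Dose} to
show that $X_{ns}(p)$ is not hyperelliptic. The differential $\omega$ was
studied by Ihara (\cite{Ihara}). Lemma \ref{local} is an elementary form of
the second order differential equation satisfied by the Hasse invariant
(\cite{Igusa58}). Our use of it was suggested by the principle that such an
equation is determined by its supersingular points
(cf.\ \cite[Chapter II]{Moch}). Lemma \ref{quot} is a form of the usual
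averaging of point counts over twists. For maximal curves, the rationality
of all automorphisms is proved by another method in \cite{GSY}.

\section{The modular curve $X_{ns}(p)$ in characteristic $7$}
\label{secCurve}

Throughout, $p\geq 29$ is a prime and $m=p(p-1)$. Let $k=\overline{\F}_7$
and let $\sigma$ be the automorphism $x\mapsto x^{49}$ of $k$. Note that
$1728=-1$ in $k$. For an elliptic curve $E$ over $k$, the group $\Aut(E)$ is
cyclic of order $6$ if $j(E)=0$, of order $4$ if $j(E)=-1$, and of order $2$
otherwise. The only supersingular $j$-invariant in $k$ is $-1$, and
ordinary curves have commutative endomorphism rings
(\cite[III.10.1, V.3.1, V.4.1]{Silverman}).

Fix a non-square $\varepsilon\in\F_p$ and a $2\times2$ matrix $\theta_0$
over $\F_p$ with $\theta_0^2=\varepsilon$. We take $C=\F_p[\theta_0]^*$,
which is the centralizer of $\theta_0$ in $\mathrm{GL}_2(\F_p)$. We need two
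facts from the general theory of modular curves at primes not dividing the
level (\cite{Igusa59}, \cite{DelRap}).

\begin{itemize}
\item[(a)] The curve $X_{ns}(p)$ has a smooth projective model over
$\mathbb Z[1/p]$ with geometrically connected fibres. Let $X$ be the fibre
over $\F_7$. The non-cuspidal points of $X(k)$ correspond, compatibly with
the Galois action, to the isomorphism classes of elliptic curves $E$ over
$k$ equipped with a $C$-orbit of bases of $E[p]$.
\item[(b)] Over $k$, a connected component of the modular curve of full
level $p$ is a Galois cover of the $j$-line with group
$\mathrm{PSL}_2(\F_p)$. Its inertia groups are $\Aut(E)/\{\pm1\}$ above
$j(E)$, and they have order $p$ above $\infty$. The curve $X$ is its
quotient by the group $T=(C\cap \mathrm{SL}_2(\F_p))/\{\pm1\}$, of order
$(p+1)/2$.
\end{itemize}

Points, functions and automorphisms of $X$ are taken over $k$ unless we say
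otherwise. A $C$-orbit of bases amounts to an endomorphism $\theta$ of
$E[p]$ with $\theta^2=\varepsilon$, namely the one with matrix $\theta_0$ in
those bases. So, as in \cite{KP}, we write non-cuspidal points as pairs
$(E,\theta)$. The involution $w$ is given by
$(E,\theta)\mapsto(E,-\theta)$. It is nontrivial and defined over $\F_7$.

By (b), the map $j\colon X\to\mathbb P^1$ is separable of degree $m$. Since
$p\nmid\#T$, every cusp has ramification index $p$, so there are $p-1$
cusps. The index at $(E,\theta)$ is the number of conjugates of $\theta$
under $\Aut(E)$. Thus it is $3$ or $1$ above $0$, it is $2$ or $1$ above
$-1$, and it is $1$ above every other element of $k$. We call
\textit{elliptic} the unramified points above $0$ and $-1$.

The commutant of a non-scalar $\alpha\in\End(E[p])$ is the two-dimensional
algebra $\F_p[\alpha]$. This has the following consequence.

\begin{itemize}
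\item[$(*)$] If $\theta$ commutes with a non-scalar $\alpha$, then
$\F_p[\alpha]=\F_p[\theta]$ is a field, and $\theta$ is one of the two
square roots of $\varepsilon$ in this field.
\end{itemize}

\begin{lem}\label{deck}
The only automorphisms $u$ of $X$ with $j\circ u=j$ are $1$ and $w$.
\end{lem}
\begin{proof}
By (b), these automorphisms form the group $N/T$, where $N$ is the
normalizer of $T$ in $\mathrm{PSL}_2(\F_p)$. An element of $N$ normalizes
the field $\F_p[\theta_0]$, which is spanned by $C\cap\mathrm{SL}_2(\F_p)$,
so it conjugates $\theta_0$ to $\pm\theta_0$. If the sign is $+$, it lies in
$T$. Hence $\#(N/T)\leq2$.
\end{proof}

\begin{lem}\label{points}
The following hold.
\begin{enumerate}
\item There are at most two elliptic points above each of $0$ and $-1$, and
they are $\F_{49}$-rational.
\item Every point above $-1$ is $\F_{49}$-rational.
\item Above any other element of $\F_{49}$ there are at most two
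$\F_{49}$-rational points.
\end{enumerate}
\end{lem}
\begin{proof}
(1) At an elliptic point $(E,\theta)$, the endomorphism $\theta$ commutes
with a generator of $\Aut(E)$. The characteristic polynomial of this
generator has discriminant $-3$ or $-4$, so it is not a scalar on $E[p]$.
By $(*)$ there are at most two choices for $\theta$. The Frobenius of $\F_7$
permutes the resulting points, so its square $\sigma$ fixes them.

(2) The curve $E\colon y^2=x^3-x$ has $j$-invariant $-1$ and has $8$ points
over $\F_7$. Its Frobenius endomorphism therefore has trace $0$ and square
$-7$. So $\sigma$ acts on $E[p]$ as a scalar and commutes with every
$\theta$.

(3) Let $E$ be ordinary, let $R$ be the image of $\End(E)$ in $\End(E[p])$,
and suppose that $(E,\theta)$ is $\F_{49}$-rational. Composing the
Frobenius isogeny $E\to E^\sigma$ with an isomorphism
$(E^\sigma,\theta^\sigma)\to(E,\theta)$, we get a purely inseparable
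$\pi\in\End(E)$ of degree $49$ which commutes with $\theta$ on $E[p]$. Since
$E$ is ordinary we have $\pi\neq\pm7$, so the trace $a$ of $\pi$ satisfies
$|a|\leq13$. As $p\geq29$, the discriminant $(a-14)(a+14)$ is prime to $p$,
and $\pi$ is not a scalar on $E[p]$. Since $R$ is commutative, we have
$R=\F_p[\pi]$. By $(*)$ the ring $R$, which depends only on $E$, is a field,
and $\theta$ is one of the two square roots of $\varepsilon$ in it.
\end{proof}

Let $Z$ be the set of ramified points above $-1$. Let $B$ be the set
consisting of the cusps and of the points of $X(\F_{49})$ outside $Z$. By
Lemma \ref{points}, we have $Z\subset X(\F_{49})$, the elliptic points
belong to $B$, and
\begin{equation}\label{sizes}
\frac m2-1\leq\#Z\leq\frac m2,\qquad \#B\leq p-1+2n,
\end{equation}
where $n\leq49$ is the number of finite values taken by $j$ on $B$.

\section{Automorphisms defined over $\F_{49}$}\label{secRat}

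Consider the cubic differential on $X$
$$\omega=\frac{(dj)^3}{j^2(j+1)}.$$
Up to sign it corresponds to the Eisenstein series $E_6$, which is the Hasse
invariant in characteristic $7$, but we only need the formula. All the
ramification of $j$ is tame. So at a point of ramification index $e$, the
order of $\omega$ is $e-3$ above $0$, it is $2e-3$ above $-1$, and it is
$-3$ above $\infty$. This gives the following table.
\begin{equation}\label{orders}
\begin{array}{c|c|c|c|c|c}
P&\text{in }Z&\text{elliptic, }j=-1&\text{elliptic, }j=0
&\text{cusp}&\text{any other}\\ \hline
\ord_P\omega&1&-1&-2&-3&0
\end{array}
\end{equation}
Let $g$ be the genus of $X$. The divisor of $\omega$ has degree $6g-6$, and
by the table this degree lies between $\frac m2-7-3(p-1)$ and
$\frac m2-3(p-1)$. Hence
\begin{equation}\label{genus}
0<2g-2\leq\frac m6-(p-1).
\end{equation}

\begin{lem}\label{local}
Let $u$ be an automorphism of $X$ and let $f$ be the rational function
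$u^*\omega/\omega$. If $P$ and $uP$ both lie in $Z$, then $df/f$ vanishes at
$P$.
\end{lem}
\begin{proof}
The function $j+1$ has a double zero at $P$, so $j+1=t^2$ for a uniformizer
$t$ of the completed local ring at $P$. In the same way $j\circ u+1=s^2$ for
another uniformizer $s=at(1+bt+O(t^2))$, with $a\neq0$. Then
$$\omega=\frac{8t\,(dt)^3}{(1-t^2)^2},\qquad
u^*\omega=\frac{8s\,(ds)^3}{(1-s^2)^2},$$
and modulo $t^2$ we find
$$f\equiv\frac st\left(\frac{ds}{dt}\right)^3
\equiv a^4(1+bt)(1+2bt)^3\equiv a^4(1+7bt)=a^4.$$
So $f$ is a unit at $P$ and $df$ vanishes there.
\end{proof}

\begin{prop}\label{rational}
If $p\geq37$, the only automorphisms of $X$ defined over $\F_{49}$ are $1$
and $w$.
\end{prop}
\begin{proof}
Let $u$ be such an automorphism and put $f=u^*\omega/\omega$. We first show
that $df=0$.

Suppose that neither $P$ nor $uP$ is in $B$. Since $u$ permutes
$X(\F_{49})$, either both points are in $Z$ or neither is. By
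\eqref{orders}, the function $f$ is then a unit at $P$. Hence $df/f$ has at
most $2\#B$ poles, and they are simple, as for any logarithmic derivative.
On the other hand $uZ\subset Z\cup B$, so Lemma \ref{local} gives at least
$\#Z-\#B$ zeros of $df/f$. If $df\neq0$, it follows that
$2g-2\geq\#Z-3\#B$. By \eqref{sizes} and \eqref{genus} we get
$$\frac m6-(p-1)\geq\frac m2-1-3(p-1+2n),$$
that is,
\begin{equation}\label{ineq}
p(p-7)\leq18n-3.
\end{equation}
The left hand side is at least $37\cdot30=1110$, while the right hand side
is at most $879$. This contradiction shows that $df=0$.

Therefore $f$ is a seventh power in $k(X)$, and
$\ord_{uP}\omega\equiv\ord_P\omega \bmod 7$ for every point $P$. The five
orders in \eqref{orders} are distinct modulo $7$, so $u$ preserves each of
the five sets of points in the table. In particular it preserves the divisor
of $j+1$, and $j\circ u+1=c(j+1)$ for some $c\in k^*$. The branch points of
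$j\circ u$ are thus $c-1,-1,\infty$. They must coincide with the branch
points $0,-1,\infty$ of $j$, so $c=1$. We conclude by Lemma \ref{deck}.
\end{proof}

\section{Proof of the main result}\label{secMain}

To pass from $\F_{49}$ to its algebraic closure we use a Lemma which holds
for all curves.

\begin{lem}\label{quot}
Let $V$ be a smooth, projective, geometrically connected curve of genus at
least $2$ over $\F_q$. Let $G$ be its automorphism group over
$\overline{\F}_q$ and let $G_0$ be the subgroup of automorphisms defined
over $\F_q$. Then the curve $Y=V/G$ is defined over $\F_q$ and
$$\#Y(\F_q)\geq\frac{\#V(\F_q)}{\#G_0}.$$
\end{lem}
\begin{proof}
Write $\sigma$ for the Frobenius automorphism of $\overline{\F}_q$ over
$\F_q$. The group $G$ is finite and stable under $\sigma$, so $Y$ is defined
over $\F_q$, and $Y(\F_q)$ is the set of $\sigma$-stable $G$-orbits in
$V(\overline{\F}_q)$. Let
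$$S=\{(Q,v)\in V(\overline{\F}_q)\times G\ :\ Q^\sigma=vQ\}.$$
A point $Q$ occurs in $S$ exactly when its orbit is $\sigma$-stable, and
then the number of possible $v$ is the order of its stabilizer. So each
$\sigma$-stable orbit contributes $\#G$ pairs, and
$\#S=\#G\cdot\#Y(\F_q)$. Now consider the map
$$G\times V(\F_q)\longrightarrow S,\qquad
(u,P)\longmapsto(uP,\,u^\sigma u^{-1}).$$
If $(u,P)$ and $(u',P')$ have the same image, then $u^{-1}u'$ is fixed by
$\sigma$, so $u'\in uG_0$, and $P'$ is determined by $u'P'=uP$. The fibres
therefore have at most $\#G_0$ elements, which gives
$\#G\cdot\#V(\F_q)\leq\#G_0\cdot\#S$.
\end{proof}

\begin{thm}\label{aut}
Let $p\geq 37$ be a prime. The automorphism group of $X_{ns}(p)$ is
$\{1,w\}$, both over $\overline{\F}_7$ and over $\mathbb C$. In particular,
every automorphism preserves the cusps.
\end{thm}
\begin{proof}
Let $G$ be the automorphism group of $X$ over $k$. It is finite by
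\eqref{genus}, and it has even order because it contains $w$.

Suppose that $\#G=4$. The Frobenius of $\F_7$ permutes the two elements of
$G$ other than $1$ and $w$, so its square fixes them. This contradicts
Proposition \ref{rational}.

Suppose that $\#G\geq6$, and let $g_Y$ be the genus of $Y=X/G$. The
Riemann--Hurwitz formula gives $2g_Y-2\leq(2g-2)/6$. The curve $X$ has at
least $m/2$ points above $j=-1$, and they are $\F_{49}$-rational by Lemma
\ref{points}. So Lemma \ref{quot} and Proposition \ref{rational} give
$\#Y(\F_{49})\geq m/4$. The Weil bound $\#Y(\F_{49})\leq 50+14g_Y$ and
\eqref{genus} now yield
$$\frac m4\leq64+7(2g_Y-2)\leq64+\frac76\left(\frac m6-(p-1)\right).$$
This says that $(p-1)(p+21)\leq1152$, which is false for $p\geq29$. Hence
$G=\{1,w\}$.

Finally, the automorphism scheme of a smooth projective family of curves of
genus at least $2$ is finite and unramified over the base
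(\cite[Theorem 1.11]{DM}). So the automorphisms of $X_{ns}(p)$ over
$\mathbb C$ are defined over $\overline{\mathbb Q}$, and reduction at a
place above $7$ embeds their group in $G$. They are therefore $1$ and $w$,
and both preserve the cusps.
\end{proof}

\begin{rem}\label{small}
The Theorem also holds for $p=29$ and $p=31$. The hypothesis $p\geq37$ was
used only to contradict \eqref{ineq}, and for this it is enough to have
$n\leq35$ when $p=29$ and $n\leq41$ when $p=31$.

Let $a$ be an integer with $|a|<14$ and $7\nmid a$, and put $D=a^2-196$. By
Deuring's theorem (\cite{Deuring}), the number of $j$-invariants of elliptic
curves over $\F_{49}$ with Frobenius trace $a$ is the number $H(D)$ of
reduced positive definite binary quadratic forms of discriminant $D$,
primitive or not. If $D$ is a non-zero square modulo $p$, the Frobenius of
such a curve has two distinct eigenvalues in $\F_p$. Then the ring $R$ in
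the proof of Lemma \ref{points} is not a field, so no point of $B$ lies
above these $j$-invariants.

For $p=31$ take $a=2$. Then $D=-192\equiv5^2$ and $H(D)=8$, so $n\leq41$.
For $p=29$ take $a=4,8,10$. Then $D=-180,-132,-96$ are congruent to
$9^2,10^2,7^2$, and $H(D)=6,4,6$. These discriminants belong to different
quadratic fields, so the $16$ invariants are distinct and $n\leq33$.
\end{rem}

\end{document}
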